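\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}}
\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}\def\grn{{\mathfrak n}}\def\grS{{\mathfrak S}}
\def\calU{{\mathcal U}}\def\calT{{\mathcal T}}

\begin{document}
\title[Uniform bounds in Waring's problem]{A short proof of uniform bounds in Waring's problem over diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pliego showed that every large integer is the sum of four $k$-th powers and $k^{2}+O(k)$ further $k$-th powers of values of a diagonal form of degree $l$, the number of summands being independent of $l$. We give a short proof that uses only classical estimates. It requires two unrestricted powers in place of four, and $O(k\log k)$ restricted ones.
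\end{abstract}
\maketitle

\section{Introduction}
Waring's problem concerns the representation of natural numbers as sums of $k$-th powers. One may ask how many summands are needed when the numbers raised to the power $k$ must themselves be sums of $l$-th powers. Given integers $k,l\geq 2$ and $t\geq 1$, put
$$T(\bfx)=x_{1}^{l}+\dots+x_{t}^{l},\qquad \calT_{t}=\{T(\bfx):\ \bfx\in\mathbb{N}^{t}\},$$
and consider the equation
\begin{equation}\label{main}
n=\sum_{i=1}^{s}T(\bfx_{i})^{k}+\sum_{i=1}^{r}y_{i}^{k}\qquad(\bfx_{i}\in\mathbb{N}^{t},\ y_{i}\in\mathbb{N}).
\end{equation}
We follow the notation of Pliego \cite{Pli}. Let $C(k)$ be a positive integer and take $t=C(k)l$. Then $P_{C}(k,r)$ is the least number, possibly infinite, such that for every $l\geq 2$ and every $s\geq P_{C}(k,r)$ the equation (\ref{main}) is soluble for all large $n$. The least $r\geq 0$ for which $P_{C}(k,r)$ is finite is called $R_{C}(k)$.

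The main theorem of \cite{Pli} states that if $k\geq 2$ and
$$C(k)\geq \max\big(4,\tfrac{1}{2}\log (k(k+1))+\tfrac32\big),$$
then $R_{C}(k)\leq 4$ and $P_{C}(k,r)\leq k^{2}+O(k)$ for all $r\geq 4$, and also that $R_{C}(2)\leq 2$. All three assertions are contained in the following result.

\begin{thm}\label{thm}
There is a function $s_{0}(k)\leq 7k\log k+O(k)$ such that whenever $k,l\geq 2$, $t\geq 4l$, $r\geq 2$ and $s\geq s_{0}(k)$, the equation (\ref{main}) is soluble for all sufficiently large $n$. In particular, if $k\geq 2$ and $C(k)\geq 4$, then
$$R_{C}(k)\leq 2\qquad\text{and}\qquad P_{C}(k,r)\leq 7k\log k+O(k)\quad(r\geq 2).$$
\end{thm}

The proof in \cite{Pli} treats the minor arcs by combining mean values of smooth Weyl sums, Wooley's weighted form of the optimal Vinogradov mean value theorem \cite{Woo}, and a multidimensional large sieve. The major arcs are then pruned twice with the help of exponential sums over primes, and $k=2$ receives a separate argument. None of these steps is needed here. Apart from elementary facts, we quote three results from Vaughan's book \cite{Vau}: Vinogradov's classical bound for Weyl sums, the bound for Gauss sums to a prime modulus, and the convergence and positivity of the singular series in the ordinary Waring problem. We make no attempt to obtain good numerical values for small $k$.

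Recent work offers another route to results of this kind. Chow and Dietmann \cite{CD} have shown that $G(l)\ll l$ in Waring's problem. Thus $\calT_{Cl}$ contains all large integers once $C$ is a large absolute constant, and then even $R_{C}(k)=0$, as conjectured in \cite{Pli}. Davidson \cite{Dav} obtains $G(l)<6.873l$, and his Theorem 1.2 implies that $\calT_{4l}$ has density one when $l$ is large. These results go further than ours, but they lie much deeper. They rest on a new iterative method, on the theory of smooth Weyl sums and on the optimal mean value theorem, and the constants in \cite{Dav} also require a computer calculation. We use no information on the size of $\calT_{t}$ beyond what the greedy algorithm gives.

Our argument runs as follows. The greedy algorithm produces a large set $\calU$ of sums of $O(k\log k)$ terms $T(\bfx)^{k}$. The generating function of the numbers $x^{k}+y^{k}+u+u'$, with $(x,y)=1$ and $u,u'\in\calU$, turns out to have $L^{1}$ norm within a factor $n^{\varepsilon}$ of the smallest possible. Any power saving on the minor arcs then suffices, however badly it depends on $l$, and this is the source of the uniformity. A further $8k$ terms $T(\bfx)^{k}$ supply both that saving and the main term.

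Several of the devices are borrowed. The use of two copies of a greedily constructed set goes back to Hardy and Littlewood and to Vinogradov (see \cite[Chapter 5]{Vau}). The averaging in Proposition \ref{mean} is the argument of Br\"udern's pruning lemma \cite[Lemma 2]{Bru}. Br\"udern and Rydin Myerson \cite{BM} used a coprimality condition on a pair of cubes to suppress the large values of an exponential sum at denominators with a cubic factor. They also predicted that bounds for Weyl sums should give a version of their expander theorem for general $k$, and Proposition \ref{mean} is an estimate in that spirit.

Section \ref{sec2} records two standard facts on exponential sums. The mean value estimate is proved in Section \ref{sec3}, the singular series is treated in Section \ref{sec4}, and the proof is completed in Section \ref{sec5}.

From now on $k,l\geq 2$ and $t\geq 4l$ are fixed. We write $e(z)=e^{2\pi iz}$, and inequalities involving a vector apply to each coordinate. Statements containing $\varepsilon$ hold for every $\varepsilon>0$. Implicit constants may depend on $k,l,t,\varepsilon$ and on any fixed form under discussion, except in bounds for the number of summands, where they are absolute. Finally, $\grM(Q,N)$ denotes the set of $\alpha\in\mathbb{R}/\mathbb{Z}$ of the shape
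\begin{equation}\label{arcs}
\alpha=a/q+\beta,\qquad 1\leq a\leq q\leq Q,\quad (a,q)=1,\quad \lvert\beta\rvert\leq Q/N.
\end{equation}

\section{Bounds and approximations for exponential sums}\label{sec2}
We use Vinogradov's estimate in the following form.

\begin{lem}\label{weyl}
There is an absolute constant $c\in(0,1/10]$ such that, with $\sigma_{d}=c/(d^{2}\log d)$, the following holds for all $d\geq 2$ and $Y\geq 1$. If $\phi(x)=\alpha x^{d}+\alpha_{d-1}x^{d-1}+\dots+\alpha_{0}$ is a real polynomial and $\alpha\notin\grM(Y^{1/10},Y^{d})$, then
$$\sum_{Y<x\leq 2Y}e(\phi(x))\ll Y^{1-\sigma_{d}},$$
with an implicit constant depending only on $d$.
\end{lem}
\begin{proof}
Suppose that $(a,q)=1$, $q\leq Z^{d}$ and $\lvert\alpha-a/q\rvert\leq q^{-2}$. By \cite[Theorem 5.3]{Vau}, or by Weyl's inequality if $d=2$, one has for each fixed $b\in\mathbb{N}$ the bound
$$\sum_{1\leq x\leq Z}e(\phi(x))\ll Z^{1+\varepsilon}\big(Z^{\eta}(q^{-1}+Z^{-1}+qZ^{-d})\big)^{1/(2b(d-1))},$$
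where $\eta=\frac12(d-1)^{2}\big(1-1/(d-1)\big)^{b}$. Take $b=\lceil d\log(10d^{2})\rceil$, so that $\eta\leq 1/20$. Dirichlet's theorem gives a reduced fraction with $q\leq Y^{d-1/10}$ and $\lvert q\alpha-a\rvert\leq Y^{1/10-d}$, and the hypothesis on $\alpha$ forces $q>Y^{1/10}$. Now apply the bound with $Z=Y$ and $Z=2Y$.
\end{proof}

Next let $F$ be a form of degree $d$ in $j$ variables with non-negative coefficients, that of $x_{1}^{d}$ being positive. Then $\partial F/\partial x_{1}\gg 1$ on $[1,2]^{j}$, so an integration by parts gives
\begin{equation}\label{IF}
I_{F}(\gamma):=\int_{[1,2]^{j}}e(\gamma F(\bfx))\,d\bfx\ll(1+\lvert\gamma\rvert)^{-1}.
\end{equation}

\begin{lem}\label{approx}
Let $\psi:(\mathbb{Z}/q\mathbb{Z})^{j}\to\mathbb{C}$ have mean value $\psi_{0}$ and satisfy $\lvert\psi\rvert\leq 1$. Then for $Y\geq 1/2$ and $\beta\in\mathbb{R}$ one has
$$\sum_{Y<\bfx\leq 2Y}\psi(\bfx)e(\beta F(\bfx))=\psi_{0}Y^{j}I_{F}(\beta Y^{d})+O\big(qY^{j-1}(1+\lvert\beta\rvert Y^{d})\big).$$
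\end{lem}
\begin{proof}
This is trivial if $q>Y$. Otherwise, pack $(Y,2Y]^{j}$ with $\lfloor Y/q\rfloor^{j}$ half-open cubes of side $q$. The part left over has volume $O(qY^{j-1})$ and contains $O(qY^{j-1})$ lattice points. Each cube contains exactly one point from each class modulo $q$, and $e(\beta F)$ varies on it by $O(q\lvert\beta\rvert Y^{d-1})$. Hence the sum over a cube equals $\psi_{0}$ times the integral of $e(\beta F)$ over it, with an error $O(q^{j+1}\lvert\beta\rvert Y^{d-1})$. Summing over the cubes gives the lemma.
\end{proof}

\section{A mean value estimate for the minor arcs}\label{sec3}
Let $X$ be large, and put $N=X^{k}$ and $\sigma=\sigma_{k}$. Note that $\sigma\leq 1/(5k)$. Define
\begin{equation}\label{H}
H=\big\lceil\tfrac{10}{9}k\log(k/\sigma)\big\rceil\leq\tfrac{7}{2}k\log k+O(k),
\end{equation}
and let $\calU$ be the set of integers in $[1,N]$ of the form $T(\bfx_{1})^{k}+\dots+T(\bfx_{H})^{k}$ with $\bfx_{i}\in\mathbb{N}^{t}$.

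\begin{lem}\label{greedy}
One has $\lvert\calU\rvert\gg NX^{-\sigma}$.
\end{lem}
\begin{proof}
For $0<\theta<1$, say that $\mathcal{A}\subset\mathbb{N}$ has gap exponent $\theta$ if for every large real $z$ there is an $a\in\mathcal{A}$ with $0\leq z-a\ll z^{\theta}$. If $\mathcal{A}$ and $\mathcal{A}'$ have gap exponents $\theta$ and $\theta'$, then $\mathcal{A}+\mathcal{A}'$ has gap exponent $\theta\theta'$. Indeed, on approximating $z-z^{\theta}$ we find $a\in\mathcal{A}$ with $z-a\asymp z^{\theta}$, and we then approximate $z-a$ by an element of $\mathcal{A}'$.

The $l$-th powers have gap exponent $1-1/l$. Since $(1-1/l)^{t}\leq e^{-4}<1/10$, the set $\calT_{t}$ has gap exponent $1/10$. Approximating $z^{1/k}$ by $a\in\calT_{t}$ gives $0\leq z-a^{k}\ll z^{1-9/(10k)}$. The sums of $H$ such powers therefore have gap exponent $(1-9/(10k))^{H}\leq\sigma/k$. So the gaps of $\calU$ in $[N/2,N]$ have length $O(X^{\sigma})$, and the lemma follows.
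\end{proof}

The two unrestricted powers enter through the sum
$$g(\alpha)=\sum_{\substack{X<x,y\leq 2X\\ (x,y)=1}}e\big(\alpha(x^{k}+y^{k})\big).$$
By M\"obius inversion,
\begin{equation}\label{mob}
g(\alpha)=\sum_{v\leq 2X}\mu(v)\Big(\sum_{X/v<x\leq 2X/v}e(\alpha v^{k}x^{k})\Big)^{2},
\end{equation}
and in particular $g(0)\sim 6X^{2}/\pi^{2}$. The coprimality condition is responsible for the factor $q^{-1}$ in the next lemma. Without it one would have only $q^{-2/k}$.

\begin{lem}\label{point}
Let $\grM=\grM(X^{1/3},N)$. If $\alpha\notin\grM$, then $g(\alpha)\ll X^{2-\sigma}$. If $\alpha\in\grM$ is written as in (\ref{arcs}), then
$$g(\alpha)\ll X^{2-\sigma}+X^{2+\varepsilon}q^{-1}(1+N\lvert\beta\rvert)^{-2}.$$
\end{lem}
\begin{proof}
Suppose first that $\alpha\notin\grM$. The terms of (\ref{mob}) with $v>X^{1/(5k)}$ contribute $O(X^{2-1/(5k)})$. For each remaining $v$, put $Y=X/v$. Then $\alpha v^{k}\notin\grM(Y^{1/10},Y^{k})$, since otherwise $\alpha$ would lie within $Y^{1/10}/N$ of a fraction with denominator at most $Y^{1/10}v^{k}\leq X^{1/3}$. By Lemma \ref{weyl}, these terms contribute $\ll\sum_{v}(X/v)^{2-2\sigma}\ll X^{2-2\sigma}$. This proves the first claim.

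For the second, we begin by showing that when $(a,q)=1$ one has
\begin{equation}\label{V}
V(q,a):=\sum_{\substack{1\leq x,y\leq q\\ (x,y,q)=1}}e\big(a(x^{k}+y^{k})/q\big)\ll q^{1+\varepsilon}.
\end{equation}
By the Chinese remainder theorem, it suffices to prove that $\lvert V(p^{h},a)\rvert\leq k^{2}p^{h}$ whenever $p\nmid a$, for all but finitely many prime powers $p^{h}$. The Gauss sum $G=\sum_{x=1}^{p}e(ax^{k}/p)$ satisfies $\lvert G\rvert\leq(k-1)p^{1/2}$ by \cite[Lemma 4.3]{Vau}, and $V(p,a)=G^{2}-1$. This settles the case $h=1$. Now let $p^{\tau}$ be the exact power of $p$ dividing $k$, and suppose that $h\geq 2\tau+2$. Then
$$(x+zp^{h-\tau-1})^{k}\equiv x^{k}+(k/p^{\tau})x^{k-1}zp^{h-1}\pmod{p^{h}}.$$
Averaging over $1\leq z\leq p$ shows that the sum of $e(ax^{k}/p^{h})$ over the reduced residues $x$ vanishes. Hence the terms of $V(p^{h},a)$ with $p\nmid x$ sum to zero, and so do those with $p\mid x$ and $p\nmid y$. Thus $V(p^{h},a)=0$. Only the finitely many prime powers with $2\leq h\leq 2\tau+1$ remain, and (\ref{V}) follows.

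Now let $\alpha\in\grM$. Applying M\"obius inversion only at the primes not dividing $q$, we find that
$$g(\alpha)=\sum_{\substack{v\leq 2X\\ (v,q)=1}}\mu(v)\sum_{\substack{X/v<x,y\leq 2X/v\\ (x,y,q)=1}}e\big(\alpha v^{k}(x^{k}+y^{k})\big).$$
By Lemma \ref{approx} with $F=x^{k}+y^{k}$, the inner sum equals
$$q^{-2}V(q,av^{k})(X/v)^{2}I_{x^{k}}(\beta N)^{2}+O(X^{5/3}/v).$$
We insert (\ref{IF}) and (\ref{V}) and sum over $v$. The error terms total $O(X^{5/3}\log X)$, which is $O(X^{2-\sigma})$.
\end{proof}

Write $U(\alpha)=\sum_{u\in\calU}e(\alpha u)$.

\begin{prop}\label{mean}
One has
$$\int_{0}^{1}\lvert g(\alpha)U(\alpha)^{2}\rvert\,d\alpha\ll X^{2+\varepsilon}\lvert\calU\rvert^{2}N^{-1}.$$
\end{prop}
\begin{proof}
Orthogonality and the divisor bound show that, uniformly in $\beta$,
\begin{align*}
\sum_{q\leq X^{1/3}}\frac1q\sum_{a=1}^{q}\lvert U(a/q+\beta)\rvert^{2}
&\leq\sum_{u,u'\in\calU}\#\{q\leq X^{1/3}:\ q\mid u-u'\}\\
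&\ll X^{1/3}\lvert\calU\rvert+X^{\varepsilon}\lvert\calU\rvert^{2}.
\end{align*}
By Lemma \ref{greedy}, the second term dominates. We multiply by $(1+N\lvert\beta\rvert)^{-2}$, whose integral over $\mathbb{R}$ is $2/N$, and integrate. Lemma \ref{point} and Parseval's identity then give
$$\int_{0}^{1}\lvert g(\alpha)U(\alpha)^{2}\rvert\,d\alpha\ll X^{2-\sigma}\lvert\calU\rvert+X^{2+\varepsilon}\lvert\calU\rvert^{2}N^{-1}.$$
Since $X^{-\sigma}\ll\lvert\calU\rvert/N$ by Lemma \ref{greedy}, the proposition follows.
\end{proof}

\section{The singular series}\label{sec4}
We deduce what we need from the ordinary Waring problem. For an integral form $F$ in $j$ variables, put
$$S_{F}(a/q)=q^{-j}\sum_{1\leq\bfx\leq q}e(aF(\bfx)/q),$$
which depends only on $a/q\in\mathbb{Q}/\mathbb{Z}$. By orthogonality,
\begin{equation}\label{nu}
\nu_{F}(q,m):=q^{1-j}\#\{\bfx\bmod q:\ F(\bfx)\equiv m\}=\sum_{a=1}^{q}S_{F}(a/q)e(-am/q).
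\end{equation}

Suppose that $F=x_{1}^{d}+\dots+x_{j}^{d}$ with $d\geq 2$ and $j\geq 4d$. Then the classical singular series $\sum_{\theta\in\mathbb{Q}/\mathbb{Z}}S_{F}(\theta)e(-\theta m)$ converges absolutely, and lies between two positive constants for all $m\in\mathbb{N}$ (see \cite[Theorems 4.2 and 4.6]{Vau}). Averaging it over a residue class modulo $q$ removes all terms with $q\theta\neq 0$ and leaves the sum in (\ref{nu}). Hence, for these diagonal forms,
\begin{equation}\label{local}
\nu_{F}(q,m)\asymp 1\quad\text{uniformly in $q$ and $m$.}
\end{equation}
We now write $S=S_{T^{k}}$ and $\Phi_{w}=T(\bfx_{1})^{k}+\dots+T(\bfx_{w})^{k}$, so that $S_{\Phi_{w}}=S^{w}$.

\begin{prop}\label{series}
The series
$$\grS(m)=\sum_{\theta\in\mathbb{Q}/\mathbb{Z}}S(\theta)^{8k}e(-\theta m)$$
converges absolutely, and $\grS(m)\gg 1$ uniformly in $m$.
\end{prop}
\begin{proof}
Let $w=4k$ or $8k$. By (\ref{local}) with $d=k$, the congruence $z_{1}^{k}+\dots+z_{w}^{k}\equiv m\pmod q$ has $\asymp q^{w-1}$ solutions. By (\ref{local}) with $d=l$, each congruence $T(\bfx_{i})\equiv z_{i}\pmod q$ has $\asymp q^{t-1}$ solutions. Therefore $\nu_{\Phi_{w}}(q,m)\asymp 1$. Parseval's identity applied to (\ref{nu}) now gives
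$$\sum_{a=1}^{q}\lvert S(a/q)\rvert^{8k}=\frac1q\sum_{m=1}^{q}\nu_{\Phi_{4k}}(q,m)^{2}\ll 1.$$
Taking $q=L!$ with $L\to\infty$ proves absolute convergence. It then follows from (\ref{nu}) that $\grS(m)=\lim_{L\to\infty}\nu_{\Phi_{8k}}(L!,m)\gg 1$.
\end{proof}

\section{The major arcs and the proof of Theorem \ref{thm}}\label{sec5}
Let $P$ be large, put $Q=P^{1/10}$, and define
$$f(\alpha)=\sum_{P<\bfx\leq 2P}e\big(\alpha T(\bfx)^{k}\big).$$
Our major arcs are $\grN=\grM(Q,P^{kl})$, and $\grn$ denotes their complement. With $I=I_{T^{k}}$, the singular integral is
$$J(\xi)=\int_{-\infty}^{\infty}I(\gamma)^{8k}e(-\gamma\xi)\,d\gamma.$$
The function $I^{8k}$ is the characteristic function of the value of $\Phi_{8k}$ at a uniformly random point of $[1,2]^{8kt}$, and it is integrable by (\ref{IF}). By Fourier inversion, $J$ is a continuous probability density supported in $(0,\infty)$. We may therefore fix $0<\xi_{1}<\xi_{2}$ such that $J(\xi)\gg 1$ on $[\xi_{1},\xi_{2}]$.

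\begin{prop}\label{major}
For all integers $m$ with $\xi_{1}P^{kl}\leq m\leq\xi_{2}P^{kl}$, one has
$$\int_{\grN}f(\alpha)^{8k}e(-\alpha m)\,d\alpha\gg P^{8kt-kl}.$$
\end{prop}
\begin{proof}
The integral is real because $\grN=-\grN$. The arcs making up $\grN$ are disjoint and have total measure $O(P^{3/10-kl})$. On them, Lemma \ref{approx} gives
$$f(a/q+\beta)=P^{t}\big(S(a/q)I(\beta P^{kl})+O(P^{-4/5})\big).$$
Hence the integral, divided by $P^{8kt-kl}$, equals
$$\sum_{q\leq Q}\sum_{\substack{a=1\\ (a,q)=1}}^{q}S(a/q)^{8k}e(-am/q)\int_{-Q}^{Q}I(\gamma)^{8k}e(-\gamma mP^{-kl})\,d\gamma+O(P^{-1/2}).$$
By absolute convergence this is $\grS(m)J(mP^{-kl})+o(1)$, uniformly in $m$. Proposition \ref{series} and the choice of $\xi_{1},\xi_{2}$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $s_{0}(k)=8k+2H$, which is at most $7k\log k+O(k)$ by (\ref{H}). Surplus variables may be set equal to $1$, so it suffices to treat $s=s_{0}(k)$ and $r=2$. Given a large integer $n$, define $P$ and $X$ by
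$$n=\xi_{2}P^{kl},\qquad N=X^{k}=2^{-k-2}(\xi_{2}-\xi_{1})P^{kl}.$$
By orthogonality, (\ref{main}) is soluble if the integral
\begin{equation}\label{count}
\int_{0}^{1}f(\alpha)^{8k}g(\alpha)U(\alpha)^{2}e(-\alpha n)\,d\alpha
\end{equation}
is positive.

On $\grN$ we expand $g(\alpha)U(\alpha)^{2}$ into its $g(0)\lvert\calU\rvert^{2}$ terms. In each of them one has $x^{k}+y^{k}+u+u'\leq 2^{k+2}N$, so Proposition \ref{major} applies to $m=n-x^{k}-y^{k}-u-u'$. The contribution of $\grN$ to (\ref{count}) is therefore
$$\gg X^{2}\lvert\calU\rvert^{2}P^{8kt-kl}.$$

For fixed $x_{2},\dots,x_{t}$, the polynomial $T(\bfx)^{k}$ is monic of degree $kl$ in $x_{1}$. Lemma \ref{weyl} thus gives $f(\alpha)\ll P^{t-\sigma_{kl}}$ on $\grn$. By Proposition \ref{mean}, the contribution of $\grn$ to (\ref{count}) is
$$\ll X^{2+\varepsilon}\lvert\calU\rvert^{2}P^{8kt-kl-\sigma_{kl}}.$$
Since $X\asymp P^{l}$, this is of smaller order once $\varepsilon<\sigma_{kl}/l$. Hence (\ref{count}) is positive for all large $n$.
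\end{proof}

\end{document}
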